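\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{clm}{Claim}
\renewcommand{\theclm}{\Alph{clm}}

\newcommand{\gL}{\gamma_L}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}{\operatorname{head}}
\newcommand{\tail}{\operatorname{tail}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newenvironment{unnumbered}[1]{\trivlist
\item [\hskip \labelsep {\bf #1}]\ignorespaces\it}{\endtrivlist}

\begin{document}

\title{Location-Domination and Cut-Rank:\\ the One-Half Bound for All Twin-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $D$ of vertices of a graph $G$ is locating-dominating if the sets $N(v)\cap D$, for $v\notin D$, are nonempty and pairwise different. The smallest size of such a set is the location-domination number $\gL(G)$. Twins are two vertices with equal open neighborhoods or equal closed neighborhoods. Strengthening a conjecture of Garijo, Gonz\'alez and M\'arquez, Foucaud and Henning [Discrete Math. 339 (2016), 1221--1231] conjectured that $\gL(G)\le \frac n2$ whenever $G$ has $n$ vertices, no twins and no isolated vertex, and they proved this for cubic graphs. The best general bound so far was $\lceil \frac{5n}{8}\rceil$. We prove the conjecture for all graphs. In fact, we show that the vertex set of every such graph splits into two locating-dominating sets. The partition is found among the cuts of maximum binary rank, using techniques from linear matroid matching.
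\end{abstract}

{\small \textbf{AMS subject classification: 05C69}}

\section{Introduction}

Let $D$ be a set of vertices of a graph $G$. If each vertex outside $D$ has a neighbor in $D$, then $D$ is a \emph{dominating set}. If, in addition, no two vertices outside $D$ have the same neighbors in $D$, then $D$ is a \emph{locating-dominating set}. This notion is due to Slater~\cite{s2,s3}. The size of a smallest locating-dominating set is the \emph{location-domination number} $\gL(G)$.

Ore~\cite{ore} showed that the vertices of a graph with no isolated vertex can be split into two dominating sets, one of which then contains at most half of them. Complete graphs and stars show that nothing similar holds for location-domination in general. In both examples the obstacle is the presence of \emph{twins}, two vertices whose open or closed neighborhoods coincide. Garijo, Gonz\'alez and M\'arquez~\cite{GGM} conjectured that, for large $n$, the maximum of $\gL$ over connected twin-free graphs of order $n$ is $\lfloor \frac n2\rfloor$, and they showed that it is at least this value for $n\ge 14$. Foucaud and Henning~\cite{FH} put forward the following stronger form.

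\begin{conj}[\cite{FH,GGM}]\label{conj}
If a graph $G$ of order $n$ has no twins and no isolated vertex, then $\gL(G)\le \frac n2$.
\end{conj}

The main theorem of~\cite{FH} is the cubic case of Conjecture~\ref{conj}. We collect it here with other cases that have been settled.

\begin{unnumbered}{Theorem (known cases).}
Conjecture~\ref{conj} holds for the following graphs.\\
\hspace*{0.1cm} {\rm (a) (\cite{GGM})} Graphs with no $4$-cycle, with independence number at least $\frac n2$, or with clique number at least $\lceil \frac n2\rceil+1$.\\
\hspace*{0.1cm} {\rm (b) (\cite{FHLS})} Split graphs and co-bipartite graphs.\\
\hspace*{0.1cm} {\rm (c) (\cite{FH})} Cubic graphs.\\
\hspace*{0.1cm} {\rm (d) (\cite{Line})} Line graphs.\\
\hspace*{0.1cm} {\rm (e) (\cite{block,mop})} Block graphs and maximal outerplanar graphs.\\
\hspace*{0.1cm} {\rm (f) (\cite{CHL})} Graphs of maximum degree at most $3$.
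\end{unnumbered}

With no restriction on the class, the bound $\lfloor \frac{2n}{3}\rfloor+1$ of~\cite{GGM} was lowered to $\frac{2n}{3}$ in~\cite{FHLS}, and then to $\lceil\frac{5n}{8}\rceil$ by Bousquet, Chuet, Falgas-Ravry, Jacques and Morelle~\cite{BCFJM}. To our knowledge, this is the best bound in the literature.

It has also been asked whether the partition statement of Ore's theorem carries over: does every graph as in Conjecture~\ref{conj} split into two locating-dominating sets? See~\cite{FMPP} for the history of this question, and~\cite{BCFJM} for the version without domination. The answer was known to be positive for bipartite graphs~\cite{GGM}, for block graphs~\cite{block}, and for distance-hereditary, maximal outerplanar, split and co-bipartite graphs~\cite{FMPP}. For arbitrary graphs with no isolated vertex, Chakraborty, Foucaud, Henning and Laihonen~\cite{CFHL} found a partition into a locating-dominating set and a dominating set.

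Our main theorem answers the question and proves Conjecture~\ref{conj}. It also contains the partition theorem of~\cite{CFHL}.

\begin{thm}\label{thm:main}
The vertex set of every graph $G$ has a partition $(R,B)$ such that \\
\indent {\rm (a)} $B$ is a locating-dominating set of $G$;\\
\indent {\rm (b)} every vertex of $B$ with no neighbor in $R$ is isolated in $G$;\\
\indent {\rm (c)} any two vertices of $B$ with the same neighbors in $R$ are twins in $G$.\\
In particular, if $G$ has order $n$, no twins and no isolated vertex, then $R$ and $B$ are both locating-dominating sets, and $\gL(G)\le\frac n2$.
\end{thm}

Section~\ref{sec:def} fixes the notation and Section~\ref{sec:main} contains the proof, which is self-contained. Like the authors of~\cite{BCFJM}, we optimize over bipartitions and move redundant vertices from one side to the other. The quantity we maximize is the rank over $\FF$ of the adjacency matrix between the sides, and we study it in the framework of Bouchet's isotropic systems~\cite{B87,B89}. The role that the Tutte--Berge Formula has in~\cite{FH} is taken by a reduction modeled on Lov\'asz's proof of the min-max theorem for linear matroid matching~\cite{Lov}. This reduction breaks the linear dependencies on the two sides of an optimal cut into disjoint pieces. We show that the pieces can be moved independently, and that each has a position in which it does no harm.

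\section{Definitions and notation}\label{sec:def}

Graphs are finite and simple. Throughout, $G$ is a graph with vertex set $V$, and $n=|V|$. We write $N(v)$ for the set of neighbors of $v$. Distinct vertices $u$ and $v$ are twins exactly when no third vertex is adjacent to just one of them. For $S\subseteq V$ we put $\overline S=V\setminus S$, and we abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$. A \emph{partition} is an ordered pair $\pi=(R,B)$ with $B=\overline R$. Its \emph{red side} $R$ or its \emph{blue side} $B$ may be empty. Moving a vertex $x$ to the other side gives a partition denoted by $\pi^x$. We let $[k]=\{1,\dots,k\}$.

All vector spaces are over $\FF$. Let $\Omega$ be the $2n$-dimensional space of maps $a\colon V\to\FF^2$. For $a\in\Omega$, define
\[
\head(a)=\{v : a(v)\in\{(1,0),(1,1)\}\},\qquad \tail(a)=\{v: a(v)=(0,1)\}.
\]
The \emph{support} $\supp(a)=\{v:a(v)\neq 0\}$ is the disjoint union of the head and the tail. For a subspace $K$ of $\Omega$ and $S\subseteq V$, we denote by $K_S$ the space of vectors of $K$ whose support lies in $S$.

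We equip $\FF^2$ with the form $\langle(\alpha,\beta),(\alpha',\beta')\rangle=\alpha\beta'+\beta\alpha'$, which equals $1$ exactly when its two arguments are nonzero and different. Then
\[
\langle a,b\rangle=\sum_{v\in V}\langle a(v),b(v)\rangle
\]
is a nondegenerate bilinear form on $\Omega$ with $\langle a,a\rangle=0$ for all $a$. Vectors with disjoint supports are orthogonal, and $(\Omega_S)^\perp=\Omega_{\overline S}$.

A \emph{Lagrangian} is a subspace $L$ with $L=L^\perp$, that is, an $n$-dimensional subspace whose vectors are pairwise orthogonal. (These are the isotropic systems of~\cite{B87}.) For a Lagrangian $L$, let
\[
\rho_L(S)=|S|-\dim L_S\qquad\text{and}\qquad \nu(L)=\max_{S\subseteq V}\rho_L(S).
\]
Note that $\nu(L)\ge\rho_L(\emptyset)=0$. A set $S$ is \emph{$L$-optimal} if $\rho_L(S)=\nu(L)$, and a partition is \emph{$L$-optimal} if both of its sides are.

Finally, for $X\subseteq V$, let $g_X\in\Omega$ be given by
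\[
g_X(v)=\bigl(\,|\{v\}\cap X|,\ |N(v)\cap X| \bmod 2\,\bigr).
\]
The head of $g_X$ is $X$, and its tail consists of the vertices outside $X$ with an odd number of neighbors in $X$. The set $L(G)=\{g_X : X\subseteq V\}$ is an $n$-dimensional subspace, and it is a Lagrangian because adjacency is symmetric. The number $\rho_{L(G)}(S)$ is the rank of the $S\times\overline S$ submatrix of the adjacency matrix, known as the \emph{cut-rank} of $S$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first prove some lemmas about arbitrary Lagrangians. The graph is not needed until Section~\ref{sec:proof}.

\subsection{Useful definitions and lemmas}

Part~(a) of the first lemma is the standard symmetry of the connectivity function of an isotropic system~\cite{B89}.

\begin{lem}\label{lem:basic}
Let $L$ be a Lagrangian and let $S\subseteq V$.
\begin{itemize}
\item[{\rm (a)}] $\rho_L(S)=\rho_L(\overline S)$.
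\item[{\rm (b)}] Suppose that $S$ is $L$-optimal and that some vector of $L_S$ is nonzero at $x$. Then all such vectors have the same value at $x$, the sets $S-x$ and $\overline S+x$ are $L$-optimal, and some vector of $L_{\overline S+x}$ is nonzero at $x$.
\item[{\rm (c)}] If $S$ is $L$-optimal, then it contains a set $I$ with $|I|=\nu(L)$ and $L_I=0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $(L_S)^\perp=L+\Omega_{\overline S}$. Taking dimensions gives $2n-\dim L_S=n+2|\overline S|-\dim L_{\overline S}$, which is~(a).

For~(b), let $k\ge1$ be the rank of the map $a\mapsto a(x)$ on $L_S$. Its kernel is $L_{S-x}$, so $\rho_L(S-x)=\rho_L(S)+k-1$. As $S$ is optimal, $k=1$ and $S-x$ is optimal. By~(a), both $\overline S$ and $\overline S+x$ are optimal, so $\dim L_{\overline S+x}=\dim L_{\overline S}+1$. This proves~(b).

For~(c), delete vertices from $S$ as in~(b) until an optimal set $I$ with $L_I=0$ remains. Then $|I|=\rho_L(I)=\nu(L)$.
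\end{proof}

\noindent\textbf{Definition of an atomic Lagrangian.}
A basis of a subspace of $\Omega$ is \emph{disjoint} if its vectors have pairwise disjoint supports. Such a basis, if it exists, is unique, since it consists of the nonzero vectors of minimal support. A Lagrangian $H$ is \emph{atomic} if $H_S$ has a disjoint basis for every $H$-optimal set $S$.

\medskip
Our first goal is to replace a given Lagrangian by an atomic one. Lemma~\ref{lem:exchange} and Step~1 of Lemma~\ref{lem:reduce} adapt the double circuit argument of Lov\'asz~\cite{Lov}, as presented in~\cite[Chapter~43]{Sch}. Steps~2 and~3 are what allow us to stay within the class of Lagrangians.

\begin{lem}\label{lem:exchange}
Let $K$ be a subspace of $\Omega$, and let $F$ be a set of $k+2$ vertices such that $K_F$ has a disjoint basis $p_1,p_2,p_3$. If $K_I=0$ for some set $I$ of $k$ vertices, then there are a set $J$ of $k+1$ vertices and an index $i\in[3]$ with $K_J=\{0,p_i\}$.
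\end{lem}

\begin{proof}
Among the sets $I$ with $|I|=k$ and $K_I=0$, choose one with $|I\cap F|$ maximum. The set $I$ misses a vertex in the support of each $p_i$. Hence $|I\cap F|\le k-1$, and so $I\setminus F\ne\emptyset$.

In the quotient $\Omega/K$, the image of $\Omega_F$ has dimension $2(k+2)-3=2k+1$, while the image of $\Omega_I$ has dimension $2k$. So there is a vertex $f\in F\setminus I$ such that, for $J=I+f$, the image of $\Omega_J$ has dimension at least $2k+1$. This means that $\dim K_J\le 1$.

If $K_J=0$, or if its nonzero vector is not supported in $F$, then $K_{J-e}=0$ for some $e\in I\setminus F$, and $J-e$ contradicts the choice of $I$. So the nonzero vector of $K_J$ is a sum of some of the $p_i$. Their supports are disjoint, so each summand lies in $K_J$. There is therefore only one summand.
\end{proof}

\begin{lem}\label{lem:reduce}
For every Lagrangian $L$ there is an atomic Lagrangian $H$ such that every $L$-optimal set $T$ is $H$-optimal and satisfies $L_T\subseteq H_T$.
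\end{lem}

\begin{proof}
If $L$ is atomic, take $H=L$. Otherwise, put $\nu=\nu(L)$. We construct a Lagrangian $L'$ with $\nu(L')<\nu$ such that every $L$-optimal set $T$ is $L'$-optimal and satisfies $L_T\subseteq L'_T$. The lemma follows by repeating the construction, which must stop because $\nu(\cdot)$ is nonnegative.

Let $S$ be an $L$-optimal set such that $L_S$ has no disjoint basis, and let $d=\dim L_S$, so that $|S|=\nu+d$. By Lemma~\ref{lem:basic}(b), for each $x\in S$ the indicator of the condition $a(x)\neq0$ is a linear functional on $L_S$. Only the zero vector is annihilated by all these functionals, so $d$ of them form a basis of the dual space. We obtain vertices $x_1,\dots,x_d\in S$ and a basis $a_1,\dots,a_d$ of $L_S$ such that $a_i(x_j)\ne0$ if and only if $i=j$. This basis is not disjoint, so we may assume that the supports of $a_1$ and $a_2$ meet. Let $F=S\setminus\{x_3,\dots,x_d\}$. Then $|F|=\nu+2$ and $L_F=\spn(a_1,a_2)$.

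By Lemma~\ref{lem:basic}(b), the vectors $a_1$ and $a_2$ agree on $\supp(a_1)\cap\supp(a_2)$. Let $p_3$ agree with them on this set and vanish elsewhere, and let $p_1=a_1+p_3$ and $p_2=a_2+p_3$. The vectors $p_1,p_2,p_3$ are nonzero, have disjoint supports in $F$, and are congruent modulo $L$. Since $\dim L_F=2$, none of them lies in $L$. Define
\[
K=L+\spn(p_3),\qquad M=K^\perp=\{a\in L:\langle a,p_3\rangle=0\},\qquad L'=M+\spn(p_3).
\]
Then $\dim M=n-1$, and $L'$ is a Lagrangian contained in $K$. The $p_i$ are pairwise orthogonal, so $a_1,a_2\in M$, and hence $p_1,p_2,p_3\in L'$. Since $\dim K_F\le\dim L_F+1=3$, we get
\[
K_F=L'_F=\spn(p_1,p_2,p_3).
\]
Thus Lemma~\ref{lem:exchange}, with $k=\nu$, applies to both $K$ and $L'$.

\medskip
\noindent\textbf{Step 1: $K_I\neq0$ for every set $I$ of $\nu$ vertices.}
Otherwise Lemma~\ref{lem:exchange} gives a set $J$ of $\nu+1$ vertices with $K_J=\{0,p_i\}$. As $L\subseteq K$ and $p_i\notin L$, we have $L_J=0$. Then $\rho_L(J)=\nu+1$, a contradiction.

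\medskip
\noindent\textbf{Step 2: $L_T=M_T$ for every $L$-optimal set $T$.}
By Lemma~\ref{lem:basic}(a) and~(c), there is a set $I\subseteq\overline T$ with $|I|=\nu$ and $L_I=0$. By Step~1 there is a nonzero $q\in K_I$. Then $q\notin L$, so $K=L+\spn(q)$. A vector of $L_T$ is orthogonal to $L$, and it is orthogonal to $q$ because $T\cap I=\emptyset$. It therefore lies in $K^\perp=M$.

\medskip
\noindent\textbf{Step 3: $\nu(L')\le\nu-1$.}
Otherwise, by Lemma~\ref{lem:basic}(c), we have $L'_I=0$ for some set $I$ of $\nu$ vertices. Lemma~\ref{lem:exchange} gives a set $J$ of $\nu+1$ vertices with $L'_J=\{0,p_i\}$. As $M\subseteq L\cap L'$ and $p_i\notin L$, we have $M_J=0$. Since $M$ has codimension $1$ in $L$, it follows that $\dim L_J\le1$. But $\rho_L(J)\le\nu$, so $\dim L_J=1$ and $J$ is $L$-optimal. Now $L_J\ne M_J$ contradicts Step~2.

\medskip
Let $T$ be $L$-optimal. By Step~2, $L_T=M_T\subseteq L'_T$, and $\dim L'_T\le\dim M_T+1=\dim L_T+1$. Hence $\rho_{L'}(T)\ge\nu-1$, and $T$ is $L'$-optimal by Step~3.
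\end{proof}

For the rest of this subsection we fix an atomic Lagrangian $H$.

\medskip
\noindent\textbf{Definition of an atom.}
Let $\pi=(R,B)$ be an $H$-optimal partition. The \emph{red atoms} of $\pi$ are the vectors in the disjoint basis of $H_R$, and the \emph{blue atoms} are those in the disjoint basis of $H_B$. We always regard an atom as a vector together with its color. Different atoms of $\pi$ have disjoint supports.

\begin{lem}\label{lem:switch}
Let $a$ be an atom of an $H$-optimal partition $\pi$, supported in the side $S$.
\begin{itemize}
\item[{\rm (a)}] For $x\in\supp(a)$, the partition $\pi^x$ is $H$-optimal. Its atoms are those of $\pi$, except that $a$ is replaced by one atom $a^x$ of the opposite color. Moreover, $a^x(x)=a(x)$, and $a^x$ vanishes on $S-x$.
\item[{\rm (b)}] $a=\sum_{x\in\supp(a)}a^x$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}(b), $\pi^x$ is $H$-optimal and some vector of $H_{\overline S+x}$ is nonzero at $x$. So exactly one vector $a^x$ in the disjoint basis of $H_{\overline S+x}$ is nonzero at $x$, and the others form the disjoint basis of $H_{\overline S}$. The disjoint basis of $H_{S-x}$ is that of $H_S$ with $a$ removed. The vectors $a$ and $a^x$ are orthogonal and their supports meet exactly in $x$, so $a^x(x)=a(x)$. This proves~(a).

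By~(a), the vector $c=a+\sum_{x\in\supp(a)} a^x$ vanishes on $S$, so it is a sum of atoms of $\pi$ supported in $\overline S$. Let $b$ be any atom of $\pi$ supported in $\overline S$. For each $x\in\supp(a)$, $b$ is also an atom of $\pi^x$ different from $a^x$. Hence $a$ and all the $a^x$ vanish on $\supp(b)$, and so does $c$. It follows that $c=0$.
\end{proof}

\noindent\textbf{Definition of an orbit.}
Passing from the pair $(\pi,a)$ to the pair $(\pi^x,a^x)$, where $x\in\supp(a)$, is called a \emph{switch at $x$}. The atom $a^x$ is defined relative to $\pi$, which will be clear from the context. A second switch at $x$ leads back to $(\pi,a)$. The \emph{orbit} $\cO(\pi,a)$ is the set of colored atoms $a'$ for which some pair $(\pi',a')$ can be reached from $(\pi,a)$ by zero or more switches.

\begin{lem}\label{lem:orbit}
Let $a$ be an atom of an $H$-optimal partition $\pi$.
\begin{itemize}
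\item[{\rm (a)}] $\cO(\pi^x,a^x)=\cO(\pi,a)$ for all $x\in\supp(a)$.
\item[{\rm (b)}] If $b$ is another atom of $\pi$ and $y\in\supp(b)$, then $\cO(\pi^y,a)=\cO(\pi,a)$.
\item[{\rm (c)}] If $b$ is another atom of $\pi$, then any $a'\in\cO(\pi,a)$ and $b'\in\cO(\pi,b)$ have disjoint supports.
\item[{\rm (d)}] The span of $\cO(\pi,a)$ is spanned by the red members of $\cO(\pi,a)$.
\end{itemize}
\end{lem}

\begin{proof}
Part~(a) holds because switches are reversible.

For~(b), let $x\in\supp(a)$, and let $a^x$ be taken relative to $\pi$. Then $a^x$ and $b$ are different atoms of $\pi^x$. By Lemma~\ref{lem:switch}(a), $a^x$ remains an atom of $(\pi^x)^y=(\pi^y)^x$, and it is the one whose support contains $x$. So switching $(\pi^y,a)$ at $x$ gives $((\pi^x)^y,a^x)$. We can repeat this argument with $(\pi^x,a^x)$ in place of $(\pi,a)$, keeping $b$ and $y$. By induction, every sequence of switches from $(\pi,a)$ can also be performed from $(\pi^y,a)$, and produces the same atoms. Thus $\cO(\pi,a)\subseteq\cO(\pi^y,a)$. The same argument applied to $\pi^y$ and $b^y$ gives the other inclusion.

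For~(c), first turn $a$ into $a'$ by switches. This changes neither $b$ nor, by~(b), its orbit. Then turn $b$ into $b'$. Now $a'$ and $b'$ are different atoms of one partition.

Part~(d) follows from Lemma~\ref{lem:switch}(b), which writes each blue member as a sum of red members.
\end{proof}

The next lemma is the heart of the proof. It exploits the fact that a failure of domination or location involves at most two vertices.

\begin{lem}\label{lem:key}
Every orbit $\cO$ has at least one of the following properties.
\begin{itemize}
\item[{\rm (1)}] The span of $\cO$ contains a nonzero vector with empty head.
\item[{\rm (2)}] Some member of $\cO$ has a head of size at least $3$.
\item[{\rm (3)}] Some blue member of $\cO$ has an empty tail.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that all three properties fail. Take a new symbol $*$. For $a\in\spn(\cO)$, let $h(a)=\head(a)$ if $|\head(a)|$ is even, and let $h(a)=\head(a)\cup\{*\}$ otherwise. The map $h$ is linear, sets being added by symmetric difference, and it is injective because~(1) fails. Since~(2) also fails, each $a\in\cO$ has a head of size $1$ or $2$. So $h(a)$ is an edge of the complete graph on $V\cup\{*\}$.

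Consider an atom $a$, with orbit $\cO$ and $|\supp(a)|\ge2$, supported in the side $S$ of some partition. By Lemma~\ref{lem:switch}(b), the vectors $a$ and $a^x$, for $x\in\supp(a)$, sum to zero. Their restrictions to $S$, given by Lemma~\ref{lem:switch}(a), show that they are distinct and that no nonempty proper subfamily sums to zero. Hence
\[
C(a)=\{h(a)\}\cup\{h(a^x):x\in\supp(a)\}
\]
is a minimal nonempty set of edges in which all degrees are even. That is, $C(a)$ is a cycle of length $|\supp(a)|+1$.

Choose a red member $r$ of $\cO$ with $|\tail(r)|$ maximum, and let $(R,B)$ be a partition in which $r$ is an atom with orbit $\cO$. We will find a red member with a larger tail by switching twice.

Let $u\in\head(r)$, and let $b=r^u$. This is a blue atom of $(R-u,B+u)$ with $u\in\head(b)$ and $b^u=r$. Since~(3) fails, $\tail(b)\neq\emptyset$, so the cycle $C(b)$ is defined. It contains the two distinct edges $h(b)=uv$ and $h(r)=ut$, for some $v,t\in V\cup\{*\}$. Its second edge at $t$ is $h(b^w)$ for some $w\in\supp(b)-u$.

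We claim that $w\in\tail(b)$. Otherwise $w\in\head(b)$, so $w=v$. Then $v\in\head(b^w)$, and hence $h(b^w)=tv$. The cycle $C(b)$ is now the triangle $uvt$, so $\supp(b)=\{u,v\}=\head(b)$. This contradicts $\tail(b)\ne\emptyset$, and proves the claim.

Let $s=b^w$. This is a red atom of the partition with red side $R'=(R-u)+w$, and $w\in\tail(s)$. As $\head(s)\neq\emptyset$, the cycle $C(s)$ is defined. It passes through $t$, which is an end of $h(s)$, and through $u$, which is an end of $h(s^w)=h(b)$. So $C(s)$ contains a path from $t$ to $u$ that avoids the edge $h(s)$. Let the edges of this path be $h(s^y)$ for $y\in Y$, where $Y\subseteq\supp(s)$. Their sum is $\{t,u\}=h(r)$, and the injectivity of $h$ gives
\[
r=\sum_{y\in Y}s^y.
\]

Let $z\in\tail(r)$. Then $z\in R-u\subseteq R'$. By Lemma~\ref{lem:switch}(a), the value of the right-hand side at $z$ is $s(z)$ if $z\in Y$, and is $0$ otherwise. Since $r(z)=(0,1)$, we conclude that $s(z)=(0,1)$. Thus $\tail(r)\subseteq\tail(s)$. The inclusion is strict, because $w\in\tail(s)$ and $w\in B$. This contradicts the choice of $r$.
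\end{proof}

\subsection{Proof of the main result}\label{sec:proof}

We restate the theorem before proving it.

\begin{unnumbered}{Theorem~\ref{thm:main}.}
The vertex set of every graph $G$ has a partition $(R,B)$ such that \\
\indent {\rm (a)} $B$ is a locating-dominating set of $G$;\\
\indent {\rm (b)} every vertex of $B$ with no neighbor in $R$ is isolated in $G$;\\
\indent {\rm (c)} any two vertices of $B$ with the same neighbors in $R$ are twins in $G$.\\
In particular, if $G$ has order $n$, no twins and no isolated vertex, then $R$ and $B$ are both locating-dominating sets, and $\gL(G)\le\frac n2$.
\end{unnumbered}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $L=L(G)$, and let $H$ be an atomic Lagrangian given by Lemma~\ref{lem:reduce}. Atoms and orbits are taken with respect to $H$. Every $L$-optimal partition $(R,B)$ is $H$-optimal, and every vector of $L_R$ or $L_B$ is, in a unique way, a sum of red atoms or of blue atoms, respectively. Call an atom of such a partition \emph{active} if it occurs in one of these sums.

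\begin{clm}\label{clm:active}
If $a$ is an active atom of an $L$-optimal partition $\pi$ and $x\in\supp(a)$, then $\pi^x$ is $L$-optimal and $a^x$ is active in $\pi^x$.
\end{clm}

\noindent\emph{Proof of Claim~\ref{clm:active}.}
Let $S$ be the side of $\pi$ that contains $x$. Since $a$ is active and atoms have disjoint supports, some vector of $L_S$ is nonzero at $x$. By Lemma~\ref{lem:basic}(b), $\pi^x$ is $L$-optimal and some vector of $L_{\overline S+x}$ is nonzero at $x$. When this vector is written as a sum of atoms of $\pi^x$, the atom $a^x$ must occur.~\smallqed

\medskip
Fix an $L$-optimal partition $\pi_0$, and let $\cO_1,\dots,\cO_m$ be the orbits of its atoms (possibly $m=0$). The \emph{type} of $i\in[m]$ is the number of the first property in Lemma~\ref{lem:key} that $\cO_i$ has. We choose a \emph{target} $t_i\in\cO_i$ for every $i$. If $i$ has type~2, let $t_i$ have a head of size at least~$3$. If $i$ has type~3, let $t_i$ be blue with an empty tail. For type~1 we use the following claim.

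\begin{clm}\label{clm:red}
There are red members $t_i\in\cO_i$, for the indices $i$ of type~1, that are linearly independent modulo $L$.
\end{clm}

\noindent\emph{Proof of Claim~\ref{clm:red}.}
For each $i$ of type~1, take a nonzero vector $z_i\in\spn(\cO_i)$ with empty head. By Lemma~\ref{lem:orbit}(c), these vectors have disjoint supports. So any nonempty sum of them is nonzero and has an empty head. The only vector of $L$ with an empty head is $g_\emptyset=0$. Hence the $z_i$ are independent modulo $L$.

We now replace them one at a time. When it is the turn of $z_i$, let $W$ be the span of $L$ and the other vectors of the current family. Since $z_i\notin W$, Lemma~\ref{lem:orbit}(d) provides a red member $t_i$ of $\cO_i$ outside $W$. Replacing $z_i$ by $t_i$ keeps the family independent modulo $L$.~\smallqed

\medskip
Call a partition $\pi$ \emph{admissible} if it is $L$-optimal and its atoms can be listed as $a_1,\dots,a_m$ with $\cO(\pi,a_i)=\cO_i$ for all $i$. The partition $\pi_0$ is admissible. Among all admissible partitions, choose $\pi=(R,B)$ so that $a_i=t_i$, as colored vectors, for as many indices $i$ as possible.

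\begin{clm}\label{clm:target}
If $a_i$ is active in $\pi$, then $a_i=t_i$.
\end{clm}

\noindent\emph{Proof of Claim~\ref{clm:target}.}
Suppose that $a_i$ is active and $a_i\ne t_i$. Some sequence of switches leads from $(\pi,a_i)$ to a pair $(\pi',t_i)$. Applying Claim~\ref{clm:active} at each switch shows that $\pi'$ is $L$-optimal. The other atoms are unchanged by Lemma~\ref{lem:switch}(a), and all the orbits are unchanged by Lemma~\ref{lem:orbit}(a) and~(b). So $\pi'$ is admissible and meets one more target than $\pi$, a contradiction.~\smallqed

\begin{clm}\label{clm:final}
Let $X\subseteq V$ with $1\le|X|\le2$. Then $g_X\notin L_R$. If $g_X\in L_B$, then $\tail(g_X)=\emptyset$.
\end{clm}

\noindent\emph{Proof of Claim~\ref{clm:final}.}
Suppose that $g_X$ lies in $L_R$ or $L_B$. By Claim~\ref{clm:target}, $g_X=\sum_{i\in Q}t_i$ for some nonempty $Q\subseteq[m]$, where the summands have disjoint supports and all have the color of the side in question. Each summand has its head inside $\head(g_X)=X$, so no index in $Q$ has type~2.

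If $g_X\in L_R$, the summands are red, so all indices in $Q$ have type~1. This contradicts Claim~\ref{clm:red}. If $g_X\in L_B$, the summands are blue, so all indices in $Q$ have type~3. They have empty tails and disjoint supports, so $\tail(g_X)=\emptyset$.~\smallqed

\medskip
It remains to read Claim~\ref{clm:final} in the graph. Let $S\in\{R,B\}$. Suppose that $X$ consists either of one vertex of $S$ with no neighbor in $\overline S$, or of two vertices of $S$ with the same neighbors in $\overline S$. Every vertex of $\overline S$ then has an even number of neighbors in $X$, so $g_X\in L_S$.

By Claim~\ref{clm:final}, this cannot happen for $S=R$, which proves~(a). For $S=B$, the claim says that no vertex outside $X$ has exactly one neighbor in $X$. So $X$ is an isolated vertex or a pair of twins, which proves~(b) and~(c). If $G$ has no twins and no isolated vertex, then~(b) and~(c) say that $R$ is a locating-dominating set. In that case $\gL(G)\le\min\{|R|,|B|\}\le\frac n2$.
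\end{proof}

The theorem also gives a bound in the presence of twins. Two vertices are twins exactly when transposing them is an automorphism, so being equal or twins is an equivalence relation. We call its classes the \emph{twin classes}.

\begin{cor}\label{cor:twins}
If $G$ has order $n$, no isolated vertex and $c$ twin classes, then $\gL(G)\le n-\frac c2$.
\end{cor}

\begin{proof}
Take $(R,B)$ from Theorem~\ref{thm:main}. For each twin class $C$ that meets $B$, add all but one vertex of $C\cap B$ to $R$. At most $n-c$ vertices are added, and the resulting set $R'$ is locating-dominating by~(b) and~(c). Hence $2\gL(G)\le|R'|+|B|\le 2n-c$.
\end{proof}

\subsection{Tight examples}

Take a connected graph on $k\ge2$ vertices and attach one or more leaves to each of its vertices. The resulting graph $G$, of order $n$, has $c=2k$ twin classes. From the set formed by an original vertex and its leaves, a locating-dominating set can omit at most one vertex. Thus $\gL(G)\ge n-k=n-\frac c2$, and Corollary~\ref{cor:twins} holds with equality. With one leaf at each vertex we obtain the familiar corona, which is twin-free and has $\gL(G)=\frac n2$. Further extremal graphs are given in~\cite{CHL,FH,FHLS}.

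Together with the lower bound of~\cite{GGM}, Theorem~\ref{thm:main} shows that the maximum of $\gL$ over connected twin-free graphs of order $n$ is exactly $\lfloor\frac n2\rfloor$ for every $n\ge14$. This proves the original conjecture of Garijo, Gonz\'alez and M\'arquez.

\section{Conclusion}

Theorem~\ref{thm:main} leaves the following questions unanswered.

\medskip
\noindent\textbf{Problem 1.} Describe the connected twin-free graphs with $\gL(G)=\frac n2$. The cubic case was raised in~\cite{FH}, and trees are treated in~\cite{FHLS}.

\medskip
\noindent\textbf{Problem 2.} Can a partition as in Theorem~\ref{thm:main} be found in polynomial time? Finding a cut of maximum rank is an instance of linear matroid matching, but our proof gives no polynomial bound on the number of switches needed to reach the targets.

\medskip
\noindent\textbf{Problem 3} (\cite{FH})\textbf{.} Is the location-domination number of a connected twin-free cubic graph at most its matching number?

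\begin{thebibliography}{99}

\bibitem{B87} A. Bouchet. Isotropic systems. \textit{European J. Combin.} \textbf{8} (1987), 231--244.

\bibitem{B89} A. Bouchet. Connectivity of isotropic systems. \textit{Ann. New York Acad. Sci.} \textbf{555} (1989), 81--93.

\bibitem{BCFJM} N. Bousquet, Q. Chuet, V. Falgas-Ravry, A. Jacques, and L. Morelle. A note on locating-dominating sets in twin-free graphs. \textit{Discrete Math.} \textbf{348} (2025), 114297.

\bibitem{CFHL} D. Chakraborty, F. Foucaud, M. A. Henning, and T. Laihonen. A note on partitioning the vertex set of a graph into a dominating set and a locating dominating set. \textit{Electron. J. Combin.} \textbf{33}(1) (2026), P1.51.

\bibitem{block} D. Chakraborty, F. Foucaud, A. Parreau, and A. K. Wagler. On three domination-based identification problems in block graphs. \textit{Fund. Inform.} \textbf{191} (2024).

\bibitem{CHL} D. Chakraborty, A. Hakanen, and T. Lehtil\"a. The $n/2$-bound for locating-dominating sets in subcubic graphs. arXiv:2406.19278 (2024).

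\bibitem{mop} M. Claverol, A. Garc\'ia, G. Hern\'andez, C. Hernando, M. Maureso, M. Mora, and J. Tejel. Metric dimension of maximal outerplanar graphs. \textit{Bull. Malays. Math. Sci. Soc.} \textbf{44} (2021).

\bibitem{FH} F. Foucaud and M. A. Henning. Location-domination and matching in cubic graphs. \textit{Discrete Math.} \textbf{339} (2016), 1221--1231. arXiv:1412.2865.

\bibitem{Line} F. Foucaud and M. A. Henning. Location-domination in line graphs. \textit{Discrete Math.} \textbf{340} (2017). arXiv:1506.02623.

\bibitem{FHLS} F. Foucaud, M. A. Henning, C. L\"owenstein, and T. Sasse. Locating-dominating sets in twin-free graphs. \textit{Discrete Appl. Math.} \textbf{200} (2016), 52--58.

\bibitem{FMPP} F. Foucaud, P. V. Maniya, K. Paul, and D. Pradhan. Locating-dominating partitions for some classes of graphs. arXiv:2506.12933 (2025).

\bibitem{GGM} D. Garijo, A. Gonz\'alez, and A. M\'arquez. The difference between the metric dimension and the determining number of a graph. \textit{Appl. Math. Comput.} \textbf{249} (2014), 487--501.

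\bibitem{Lov} L. Lov\'asz. Selecting independent lines from a family of lines in a space. \textit{Acta Sci. Math. (Szeged)} \textbf{42} (1980), 121--131.

\bibitem{ore} O. Ore. \textit{Theory of Graphs}. Amer. Math. Soc., Providence, RI, 1962.

\bibitem{Sch} A. Schrijver. \textit{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, Berlin, 2003.

\bibitem{s2} P. J. Slater. Domination and location in acyclic graphs. \textit{Networks} \textbf{17} (1987), 55--64.

\bibitem{s3} P. J. Slater. Dominating and reference sets in graphs. \textit{J. Math. Phys. Sci.} \textbf{22} (1988), 445--455.

\end{thebibliography}
\end{document}
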